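\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathscr{U}}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\agm}{agm}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{Linear Hilbert points in Hardy spaces with $1\le p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig, Ortega-Cerd\`a, and Seip proved for $2<p\le\infty$, and conjectured for $1\le p<2$, that the nonzero coefficients of a $1$-homogeneous Hilbert point in $H^p(\mathbb{T}^d)$ have a common modulus. We show that the conjecture fails for every $1\le p<2$ and every $d\ge3$, and we find the statement that replaces it. When the nonzero moduli are listed in decreasing order, a strict decrease can occur only after the second and the fourth term. For $p=1$ it can occur in either place or in both, while for $5/4\le p<2$ it can occur only after the second term. We also answer affirmatively their question on the dynamics of the associated nonlinear projection.
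\end{abstract}

\maketitle

\section{Introduction}
A vector in a Hilbert space cannot be shortened by adding a vector orthogonal to it. Brevig, Ortega-Cerd\`a, and Seip \cite{BOS} studied the functions that keep this property when length is measured in a Hardy space. They call a nontrivial $\varphi$ a \emph{Hilbert point} in $H^p(\mathbb{T}^d)$ if
\[\|\varphi\|_{H^p(\mathbb{T}^d)}\le\|\varphi+f\|_{H^p(\mathbb{T}^d)}\]
for all $f$ in $H^p(\mathbb{T}^d)$ that are orthogonal to $\varphi$ in $L^2(\mathbb{T}^d)$. For $d=1$ and $p\ne2$, they identified the Hilbert points as the nonzero multiples of inner functions. The notion has since been studied for vector-valued $L^p$ spaces by Brevig and Grepstad \cite{BG}, and for weak product spaces and certain quadratic polynomials by Bampouras and Brevig \cite{BB}.

In several variables, the central case in \cite{BOS} is that of $1$-homogeneous polynomials. Here the Hilbert points are the critical points of the ratio $\|\varphi\|_{H^p}/\|\varphi\|_{H^2}$ that appears in Khintchin's inequality for Steinhaus variables. After rotating and permuting the variables and discarding those that do not appear, we may write
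\begin{equation}\label{eq:linear}
\varphi(z)=c_1z_1+\cdots+c_dz_d,\qquad c_1\ge c_2\ge\cdots\ge c_d>0.
\end{equation}
We call an index $j<d$ a \emph{drop} of $\varphi$ if $c_j>c_{j+1}$.

A polynomial without drops is a Hilbert point for every $p$ by \cite[Thm.~1.3]{BOS}. Conversely, \cite[Thm.~1.4]{BOS} asserts that a Hilbert point has no drops when $2<p\le\infty$. The converse was conjectured to hold for $1\le p<2$ as well \cite[Conj.~3.1]{BOS}, and this was verified for $d=2$. Our main result covers the remaining range of exponents in every dimension.

\begin{theorem}\label{thm:main}
Suppose that $1\le p<2$ and that \eqref{eq:linear} is a Hilbert point in $H^p(\mathbb{T}^d)$. Then the only possible drops of $\varphi$ are $2$ and $4$. In other words,
\[c_1=c_2,\qquad c_3=c_4,\qquad c_5=c_6=\cdots=c_d,\]
as far as these coefficients are present. If $5/4\le p<2$, then the only possible drop is $2$.
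\end{theorem}

The coefficients therefore take at most three values, and all but at most four of them are equal. The exceptions allowed by Theorem~\ref{thm:main} do occur.

\begin{theorem}\label{thm:examples}
\mbox{}
\begin{enumerate}
\item[(a)] For every $1\le p<2$ and every $d\ge3$, there is $0<b<1$ such that
\[z_1+z_2+b(z_3+\cdots+z_d)\]
is a Hilbert point in $H^p(\mathbb{T}^d)$.
\item[(b)] For every $d\ge5$ there is $p_d>1$ such that, if $1\le p<p_d$, then each of $\{4\}$ and $\{2,4\}$ is the set of drops of a Hilbert point \eqref{eq:linear} in $H^p(\mathbb{T}^d)$.
\end{enumerate}
\end{theorem}

Part (a) disproves the conjecture for every pair $(p,d)$ for which it was open. Together, the two theorems determine exactly which sets of drops occur, in every dimension, when $p=1$ and when $5/4\le p<2$.

Let $P$ be the Riesz projection. The Hilbert points of unit $H^2$ norm are the fixed points of
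\[\mathscr{P}_p(\varphi):=\frac{P(|\varphi|^{p-2}\varphi)}{\|P(|\varphi|^{p-2}\varphi)\|_{H^2(\mathbb{T}^d)}}.\]
Our third result answers \cite[Question~4.1]{BOS}.

\begin{theorem}\label{thm:dynamics}
Suppose that $1\le p<2$ and that $\varphi(z)=\sum_{j=1}^dc_jz_j$, where $c_1>c_j\ge0$ for $j=2,\ldots,d$. Then the iterates $\mathscr{P}_p^n\varphi$ converge to $z_1$.
\end{theorem}

It is suggested in \cite{BOS} that this statement would imply the conjecture. However, it gives no information when the largest coefficient is repeated, as it is in Theorem~\ref{thm:examples}.

The proof for $2<p<\infty$ in \cite{BOS} rests on the subharmonicity of $|z|^{p-2}$, as do the earlier majorization results of Baernstein and Culverhouse \cite{BC}. For $p<2$ we start instead from the Bessel representation of moments, familiar from the work of K\"onig and Kwapie\'n \cite{KK}, and turn it into a problem about sums of arcsine variables on the line. The main observation is that two such variables with coefficients $a\ge b$ have a sum that is unimodal up to a shift of size $1.07(a-b)$. When consecutive coefficients are paired, these shifts telescope. This reduces the problem in all dimensions to a few explicit estimates.

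The closest precedent for Theorem~\ref{thm:examples} that we know of concerns the volume of central sections of the cube. Ambrus \cite{A} and Ambrus and G\'argy\'an \cite{AG} found critical normal vectors of the form $(a,a,b,\ldots,b)$ for that problem. Our proof of part (a) shares with \cite{AG} the plan of locating a sign change along this family.

The paper is organized as follows. Section~\ref{sec:prelim} transfers the problem to the real line, and Section~\ref{sec:positive} contains the main inequality. Theorem~\ref{thm:main}, Theorem~\ref{thm:dynamics}, and Theorem~\ref{thm:examples} are proved in Sections~\ref{sec:drops}, \ref{sec:dynamics}, and \ref{sec:examples}, respectively.

\section{Bessel reformulation and unimodal measures}\label{sec:prelim}
Throughout, $s:=2-p$ lies in $(0,1]$. We regard $z_1,\ldots,z_d$ as independent random variables, uniform on $\mathbb{T}$, and we let $w$ be uniform on the unit disc and independent of them. For $c_1\ge\cdots\ge c_d\ge0$, set
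\[\lambda_j:=\E\Big|c_jw+\sum_{i\ne j}c_iz_i\Big|^{-s}.\]
As a function of the coefficients, $\lambda_j$ is continuous where $c_j>0$. It is lower semicontinuous everywhere, by Fatou's lemma. We take the following from \cite[Thm.~1.2 and Thm.~2.2~(a)]{BOS}.

\begin{lemma}\label{lem:BOS}
If $\varphi$ is given by \eqref{eq:linear}, then $P(|\varphi|^{p-2}\varphi)=\frac p2\sum_j\lambda_jc_jz_j$. Moreover, $\varphi$ is a Hilbert point in $H^p(\mathbb{T}^d)$ if and only if $\lambda_1=\cdots=\lambda_d$.
\end{lemma}

For $a\ge b\ge0$ with $a>0$, put $\rho:=(a^2+b^2-2ab\cos\theta)^{1/2}$, where $\theta$ has density $\frac2\pi\sin^2\theta$ on $[0,\pi]$. Note that $\E\rho^{-2}=a^{-2}$. The formulas of Gegenbauer and Lommel \cite[\S11.41 and \S5.11]{Watson} give
\begin{equation}\label{eq:kernel}
\begin{split}
k_{a,b}(t):=\E\frac{J_2(\rho t)}{\rho^2}&=\frac{2}{abt^2}\int_0^tJ_1(au)J_1(bu)\,u\,du\\
&=\frac{J_2(at)J_0(bt)-J_0(at)J_2(bt)}{a^2-b^2},
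\end{split}
\end{equation}
each expression being valid when its denominator is nonzero. Hence $|k_{a,b}(t)|$ is at most $\min(a^{-2},C(ab)^{-3/2}t^{-1})$. Since $J_0(t)+J_2(t)=2J_1(t)/t$, it is $O(t^{-2})$ if $a>b>0$. We define
\[D_j:=\int_0^\infty k_{c_j,c_{j+1}}(t)\prod_{i\ne j,j+1}J_0(c_it)\,t^{s-1}\,dt.\]
These bounds and $J_0(t)=O(t^{-1/2})$ give absolute convergence wherever $D_j$ is used below.

A rotation invariant random variable $V$ in $\mathbb{C}$ satisfies the classical identity
\begin{equation}\label{eq:moment}
\E|V|^{-s}=\kappa_s\int_0^\infty\E J_0(t|V|)\,t^{s-1}\,dt,\qquad\kappa_s:=2^{1-s}\frac{\Gamma(1-s/2)}{\Gamma(s/2)},
\end{equation}
whenever the integral converges absolutely. The characteristic functions of $z_j$ and $w$ are $J_0$ and $J_0+J_2$, so \eqref{eq:kernel} yields
\begin{equation}\label{eq:difference}
\lambda_j-\lambda_{j+1}=\kappa_s\,(c_j^2-c_{j+1}^2)\,D_j.
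\end{equation}
Thus $\varphi$ is a Hilbert point if and only if $D_j=0$ at every drop $j$.

For $a\ge b>0$, let $h_{a,b}(x):=\int_0^\infty k_{a,b}(t)\cos(xt)\,dt$. This even function is continuous, except that it tends logarithmically to $+\infty$ at the origin when $a=b$. The Weber--Schafheitlin integral \cite[\S13.42]{Watson} shows that
\begin{equation}\label{eq:T}
T(x):=\int_0^xh_{a,b}(u)\,du=\E\frac{x\sqrt{(\rho^2-x^2)_+}}{\rho^4}.
\end{equation}
In particular, $T\ge0$ on $[0,\infty)$, $h_{a,b}(0)=\E\rho^{-3}$, and $h_{a,b}(x)=0$ for $|x|\ge a+b$.

Let $\nu_c$ be the law of $c\mre z_1$. This is the arcsine law on $[-c,c]$, with Fourier transform $J_0(ct)$. Let $\sigma$ be the measure with Fourier transform $|t|^{s-1}$. It is the unit mass at the origin if $s=1$, and a positive multiple of $|x|^{-s}\,dx$ if $s<1$. By Parseval's formula,
\begin{equation}\label{eq:line}
D_j=\int_{\mathbb{R}}h_{c_j,c_{j+1}}\,d\big(\sigma*\nu_{c_1}*\cdots*\nu_{c_{j-1}}*\nu_{c_{j+2}}*\cdots*\nu_{c_d}\big)
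\end{equation}
when $c_{j+1}>0$.

For $v\ge0$, we say that a locally finite positive measure belongs to $\U(v)$ if it is a mixture of uniform distributions on compact intervals with midpoints in $[-v,v]$, where for each $\varepsilon>0$ the intervals shorter than $\varepsilon$ have positive weight. Points count as intervals, and the total weight may be infinite. The condition on short intervals serves only to make our inequalities strict.

Decomposing into level sets, we see that $\U(0)$ contains every even, locally integrable density that decreases to $0$ on $(0,\infty)$ and does so strictly near the origin. In particular, $\sigma$ is in $\U(0)$. The convolution of two uniform distributions has a trapezoidal density, whose level sets are centered at the sum of the two midpoints. Therefore
\begin{equation}\label{eq:add}
\mu\in\U(v),\quad\mu'\in\U(v')\qquad\implies\qquad\mu*\mu'\in\U(v+v'),
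\end{equation}
provided one of the two measures has compact support. For $v=v'=0$ this is Wintner's theorem on symmetric unimodal laws (see \cite[Ch.~1]{DJ}).

\begin{lemma}\label{lem:pair}
Set $\gamma:=3/\sqrt8$. If $a\ge b\ge0$, then $\nu_a*\nu_b$ is in $\U(\gamma(a-b))$.
\end{lemma}
\begin{proof}
If $b=0$, the measure is a mixture of points of $[-a,a]$. Suppose that $b>0$ and set $\delta:=a-b$. The density $f$ of $\nu_a*\nu_b$ is a complete elliptic integral. In terms of the arithmetic--geometric mean,
\begin{equation}\label{eq:agm}
\frac1{\pi f(x)}=\begin{cases}\agm\big(\sqrt{4ab+\delta^2-x^2},\sqrt{\delta^2-x^2}\,\big),&|x|<\delta,\\ \agm\big(\sqrt{4ab},\sqrt{x^2-\delta^2}\,\big),&\delta<|x|<a+b.\end{cases}
\end{equation}
Thus $f$ increases on $[0,\delta)$, is infinite at $\delta$, and decreases afterwards. A set $\{f>t\}$ is either a centered interval or a pair of intervals $\pm(l,r)$ with $0\le l<\delta<r\le a+b$ and $f(l)\le f(r-)$. The lengths tend to $0$ as $t\to\infty$.

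In the second case, set $u:=\delta^2-l^2$. We claim that $r^2-\delta^2\le2u$. Otherwise $2u<4ab$. The pairs $(\sqrt{4ab+u},\sqrt u)$ and $(\sqrt{4ab},\sqrt{2u})$ have the same sum of squares, and the first has the smaller product. It therefore also has the smaller sum, and hence the smaller $\agm$. By \eqref{eq:agm} we get $f(l)>f(r-)$, a contradiction. So $r^2+2l^2\le3\delta^2$, and the Cauchy--Schwarz inequality gives $(l+r)/2\le\gamma\delta$.
\end{proof}

\section{A positivity theorem for arcsine sums}\label{sec:positive}
The following result takes the place of subharmonicity.

\begin{theorem}\label{thm:positive}
If $a\ge b>0$ and $0\le b_1,\ldots,b_n\le b$, then
\[\int_{\mathbb{R}}h_{a,b}\,d(\mu*\nu_{b_1}*\cdots*\nu_{b_n})>0\]
for every $\mu$ in $\U(0)$.
\end{theorem}

We begin with pointwise bounds for $h_{a,b}$. Write $\delta:=a-b$ and $M:=ab$, let $U$ be uniform on $[-1,1]$, and set
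\[H:=\frac\pi2M^{3/2}h_{a,b},\qquad\Lambda(x):=\E\log|x+\delta U|,\qquad R:=H+\Lambda.\]

\begin{lemma}\label{lem:minorant}
\mbox{}
\begin{enumerate}
\item[(a)] If $\delta>0$, then $H(x)\ge\frac\pi2(b/a)^{3/2}-\frac34x^2/\delta^2$ for all $x$.
\item[(b)] If $b\ge1$ and $\delta\le4/3$, then for all $x\ne0$,
\[R(x)\ge\frac12\log(64M)-3+\frac{0.52x^2+0.33\delta^2}{M}-\frac{3(x^4+6x^2\delta^2+\delta^4)}{64M^2}.\]
\item[(c)] If $a=b=1$ and $0<x\le2$, then
\[H(x)\ge\log\frac8x-3+\frac{3x^2}{32}\Big(\log\frac4{x^2}+\frac{31}8\Big).\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:kernel} and Graf's addition formula \cite[\S11.3]{Watson},
\[2k_{a,b}(t)+tk_{a,b}'(t)=\frac2MJ_1(at)J_1(bt)=\frac2{\pi M}\int_0^\pi J_0(\rho t)\cos\theta\,d\theta.\]
Taking cosine transforms in the sense of distributions, we get
\begin{equation}\label{eq:ode}
H(x)-xH'(x)=Q(y):=\int_0^{\pi/2}\frac{\cos2\theta\,d\theta}{\sqrt{\sin^2\theta-y}},\qquad y:=\frac{x^2-\delta^2}{4M},
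\end{equation}
where the integral extends over those $\theta$ for which $\sin^2\theta>y$. Since $H(a+b)=0$, it follows that $H(x)$ depends continuously on $(a,b)$ when $x\ne0$. We may therefore work with $\delta>0$ and obtain the case $\delta=0$ as a limit.

Now $Q(y)$ is the Legendre function $Q_{1/2}(1-2y)$, taken on the cut when $0<y<1$, where it equals $-\frac\pi2\,{}_2F_1(-\frac12,\frac32;1;1-y)$. Define $\omega$ on $(-\infty,1)\setminus\{0\}$ by
\[Q(y)=\frac12\log\frac{16}{|y|}-2-2\int_0^y\omega(u)\,du.\]
The logarithmic expansion of $Q_{1/2}$ at $1$ (cf.\ \cite[15.8.10]{DLMF}) has the same form on both sides of that point. For $0<|y|<1$, it gives
\[\omega(y)=\frac3{16}\sum_{n=0}^\infty A_ny^n\Big(\log\frac1{|y|}+B_n\Big),\qquad A_n:=\frac{(1/2)_n(5/2)_n}{n!\,(n+1)!},\]
with $B_n:=\psi(n+1)+\psi(n+2)-\psi(n+\frac12)-\psi(n+\frac52)$ and $\psi:=\Gamma'/\Gamma$. Both sequences are positive and decreasing; for $B_n$ this holds because $\psi$ is concave and $\psi'$ is convex. We have $A_1=5/8$, $B_0=\log16-5/3>1.105$, and $B_1=B_0-9/10<0.206$.

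For $0<y<1$ all terms are positive. For $-1/5\le y<0$ they alternate and decrease in modulus, and $A_1|y|(\log(1/|y|)+B_1)<0.23$. Hence
\begin{equation}\label{eq:omega}
\omega(y)\ge\frac3{16}\Big(\log\frac1{|y|}+\frac78\Big),\qquad-\frac15\le y<1.
\end{equation}
For any $y<0$, the inequality $\cos2\theta\le\cos\theta$ shows that
\[Q'(y)\le\frac12\int_0^\infty\frac{du}{(u^2+|y|)^{3/2}}=\frac1{2|y|},\]
so that $\omega\ge0$ everywhere.

Since $\Lambda(x)-x\Lambda'(x)=\frac12\log|x^2-\delta^2|-1$, equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:R}
R(x)-xR'(x)=\frac12\log(64M)-3-2\int_0^y\omega(u)\,du,\qquad|x|<a+b.
\end{equation}
Differentiating, we find that $R''(x)=\omega(y)/M$. Also $R'(0)=0$, because $R$ is even and, by \eqref{eq:T}, smooth near the origin.

We first prove (a). The function $R$ is convex on $[0,a+b]$ and equals the increasing function $\Lambda$ beyond, so $R\ge R(0)$. That is, $H(x)\ge H(0)-(\Lambda(x)-\Lambda(0))$. Here $H(0)\ge\frac\pi2(b/a)^{3/2}$, since $\E\rho^{-3}\ge(\E\rho^{-2})^{3/2}=a^{-3}$. By scaling, it remains to show that $\Lambda(x)-\Lambda(0)\le\frac34x^2$ when $\delta=1$. For $|x|\le1$ the left-hand side is $\sum_{n\ge1}x^{2n}/(2n(2n-1))\le x^2\log2$. For $x\ge1$ it is concave, and so lies below its tangent at $11/10$, which is
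\[\frac x2\log21+\frac12\log0.21\le1.523x-0.78\le\frac34x^2.\]

Suppose next that $b\ge1$ and $\delta\le4/3$. Then $M\ge1+\delta$, so that $y\ge-4/21$ and \eqref{eq:omega} applies. Set
\[\chi(x):=\frac{3x^2}{32M}\Big(\log\frac{4M}{x^2}+\frac{31}8\Big).\]
By \eqref{eq:omega} and \eqref{eq:R},
\[R''(x)\ge\frac{\chi''(x+\delta)+\chi''(x-\delta)}2,\qquad R(0)\ge\frac12\log(64M)-3+\chi(\delta)-\frac{3\delta^2}{16M}.\]
Integrating twice, we obtain for $|x|\le a+b$ that
\[R(x)\ge\frac12\log(64M)-3+\frac{\chi(x+\delta)+\chi(x-\delta)}2-\frac{3\delta^2}{16M}.\]
This gives (c). It also gives (b) for $|x|\le a+b$, since $\log(2M/x^2)\ge1-x^2/(2M)$ implies that
\[\chi(x)\ge\frac{0.52x^2}M-\frac{3x^4}{64M^2}.\]
This quartic never exceeds $1.45$, so the right-hand side of (b) is always less than $\frac12\log(4M)$. For $|x|\ge a+b$, the concavity of the logarithm gives $R(x)=\Lambda(x)\ge\frac12\log(x^2-\delta^2)\ge\frac12\log(4M)$, which completes the proof of (b).
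\end{proof}

We next test $h_{a,b}$ against a single interval, with or without one arcsine factor.

\begin{lemma}\label{lem:test}
Suppose that $a\ge b\ge1$. Let $W$ be uniform on $[l,r]$, where $l\le r$, and let $\xi$ be independent of $W$ with law $\nu_1$.
\begin{enumerate}
\item[(a)] If $|l+r|/2\le0.45$, then $\E h_{a,b}(W)\ge0$.
\item[(b)] If $|l+r|/2\le\sqrt{3/8}$, then $\E h_{a,b}(\xi+W)\ge0$.
\end{enumerate}
Both inequalities are strict if $r-l\le1$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:test} (a)]
If $l<0<r$, the expectation is $(T(r)+T(-l))/(r-l)$, and $T$ is nonnegative on $(0,\infty)$ and positive on $(0,2)$. The case $l=r=0$ is clear. By symmetry, we may thus assume that $0\le l\le r$ and $r>0$.

If $a=b=1$, we use Lemma~\ref{lem:minorant} (c). The minorant given there is convex on $(0,2]$ and decreasing on $(0,0.45]$, and its value at $0.45$ exceeds $0.008$. Jensen's inequality shows that $\E h_{1,1}(W)>0$.

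In general, \eqref{eq:T} gives $\E h_{a,b}(W)=\E g(\rho^2)$, where $u^2g(u)$ is the difference quotient of $x\sqrt{(u-x^2)_+}$ between $l$ and $r$, or its derivative if $l=r$. Set $u_0:=l^2+r^2<4$. Then $g\le0$ below $u_0$ and $g>0$ above $u_0$. The density $q_{a,b}(u)$ of $\rho^2$ is proportional to $\sqrt{(u-\delta^2)_+((a+b)^2-u)_+}$, so $q_{a,b}/q_{1,1}$ is nondecreasing on $(0,4)$. If $C$ is its value at $u_0$, then $g\cdot(q_{a,b}-Cq_{1,1})\ge0$ on $(0,\infty)$. Hence $\E h_{a,b}(W)\ge C\,\E h_{1,1}(W)$, which suffices if $C>0$. If $C=0$, then $g(\rho^2)>0$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test} (b)]
It is enough to prove strict inequality when $0\le l\le r$. Indeed, the case $l=0$ then shows that the odd function $T_1(x):=\E T(x+\xi)$ is positive on $(0,1]$. It is nonnegative on $[1,\infty)$ by \eqref{eq:T}, and for $l<0<r$ the expectation in question is $(T_1(r)+T_1(-l))/(r-l)$.

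Let $0\le l\le r$ and $v:=(l+r)/2$. A direct computation gives $m:=\E W^2\le\frac43v^2\le\frac12$ and $\E W^4\le\frac{12}5v^2m\le0.9m$. Hence $X:=\xi+W$ satisfies
\[\E X^2=\tfrac12+m\le1,\qquad\E X^4\le\tfrac38+3.9m.\]
If $\delta\ge4/3$, then we are done by Lemma~\ref{lem:minorant} (a), because
\[\frac\pi2\delta^2\Big(\frac ba\Big)^{3/2}\ge\frac\pi2\frac{\delta^2}{(1+\delta)^{3/2}}>0.78>\frac34.\]

Assume from now on that $\delta\le4/3$. The logarithmic potential of the arcsine law is $\E\log|\xi+x|=L(x)-\log2$, where $L(x):=\arcosh\max(1,|x|)$. We claim that
\begin{equation}\label{eq:potential}
\E\Lambda(X)+\log2=\E L(W+\delta U)\le0.34\,\E(W+\delta U)^2\le0.34m+0.114\delta^2,
\end{equation}
with $U$ independent of $W$. Only the first inequality needs proof, and it is trivial if $W+\delta U$ is constant. Otherwise the law of $W+\delta U$ is a mixture of uniform distributions on proper intervals $[l',r']$ with $0\le l'+r'<1.225$. So we need to show that $\Psi(l')\le\Psi(r')$ for the odd function
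\[\Psi(x):=\int_0^x\big(0.34u^2-L(u)\big)\,du.\]
For $x\ge1$ we have $\Psi(x)=\frac{0.34}3x^3-x\arcosh x+\sqrt{x^2-1}$. The derivative $\Psi'$ is positive on $(0,1]$ and convex on $[1,\infty)$, and $\Psi'(1.94)<0<\Psi'(1.95)<0.006$. The only local minimum of $\Psi$ on $(0,\infty)$ therefore lies in $(1.94,1.95)$. Since $\Psi(1.95)>0.003$, we conclude that $\Psi\ge0$ on $[0,\infty)$.

This settles the case $l'\le0$, and the case $0<l'<r'\le1$ is clear. In the remaining case, $0<l'<0.225$ and $1<r'<1.225$. Using $\arcosh x\le\sqrt{2(x-1)}$, we then find that
\[\Psi(r')\ge\frac{0.34}3-\frac{2\sqrt2}3(0.225)^{3/2}>0.01>\Psi(l').\]
This proves \eqref{eq:potential}.

We now average Lemma~\ref{lem:minorant} (b) over $X$. The terms containing $\delta$ have a nonnegative sum, since $6\E X^2+\delta^2\le6(1+\delta)\le6M$ and $18/64<0.33$. Together with \eqref{eq:potential}, this gives
\[\E H(X)\ge\log16-3-0.34m+\frac{\log M}2+\frac{0.26+0.52m}M-\frac{3(\frac38+3.9m)}{64M^2}-0.114\delta^2.\]
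The right-hand side is affine in $m$, so it suffices to consider $m=0$ and $m=1/2$. It is then at least $\Phi_0(M)-0.114\delta^2$ and $\Phi_1(M)-0.114\delta^2$, respectively, where
\begin{align*}
\Phi_0(M)&:=-0.228+\tfrac12\log M+0.26M^{-1}-0.018M^{-2},\\
\Phi_1(M)&:=-0.398+\tfrac12\log M+0.52M^{-1}-0.109M^{-2}.
\end{align*}
Both functions are increasing and concave on $[1,\infty)$. We may therefore replace $M$ by $1+\delta$ and check only the endpoints. At $\delta=0$ the two values are $0.014$ and $0.013$, and at $\delta=4/3$ they exceed $0.1$ and $0.025$. Hence $\E H(X)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By scaling, we may assume that $1=b_1\ge b_2\ge\cdots$, so that $b\ge1$. We put $b_i:=0$ for $i>n$. The two ways of pairing consecutive coefficients produce the sums
\[\Delta:=(b_1-b_2)+(b_3-b_4)+\cdots,\qquad\Delta':=(b_2-b_3)+(b_4-b_5)+\cdots,\]
and $\Delta+\Delta'=1$. Since
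\[\gamma<1.061<0.45+\sqrt{3/8},\]
we have either $\gamma\Delta\le0.45$ or $\gamma\Delta'\le\sqrt{3/8}$. (If there is no nonzero $b_i$, we scale so that $b=1$, and the first alternative holds with $\Delta=0$.)

In the first case, Lemma~\ref{lem:pair} and \eqref{eq:add} show that $\mu*\nu_{b_1}*\cdots*\nu_{b_n}$ is in $\U(0.45)$, and we apply Lemma~\ref{lem:test} (a) to each interval in the mixture. In the second case, $\mu*\nu_{b_2}*\cdots*\nu_{b_n}$ is in $\U(\sqrt{3/8})$, and we apply Lemma~\ref{lem:test} (b). Fubini's theorem is available because $h_{a,b}$ is bounded below and compactly supported. The inequality is strict because short intervals have positive weight.
\end{proof}

\section{The drops of a Hilbert point}\label{sec:drops}
By \eqref{eq:line} and Theorem~\ref{thm:positive}, if $c_{j+1}>0$, then
\begin{equation}\label{eq:criterion}
\sigma*\nu_{c_1}*\cdots*\nu_{c_{j-1}}\in\U(0)\qquad\implies\qquad D_j>0.
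\end{equation}
Since $\nu_c*\nu_c$ is in $\U(0)$ by Lemma~\ref{lem:pair}, we get the following at once.

\begin{corollary}\label{cor:odd}
Suppose that $j$ is odd, that $c_{j+1}>0$, and that $c_i=c_{i+1}$ for all odd $i<j$. Then $D_j>0$.
\end{corollary}

When $j$ is even, one factor in \eqref{eq:criterion} is left without a partner. To handle it, we use an identity of a type well known in the study of Bessel moments, obtained by Wick rotation (see for example \cite{Zhou}).

\begin{lemma}\label{lem:wick}
If $a_1,a_2,a_3>0$ and $|y|<a_1+a_2+a_3-2\max_ia_i$, then
\[\int_0^\infty\prod_{i=1}^3J_0(a_it)\cos(yt)\,dt=\frac4{\pi^3}\int_0^\infty\prod_{i=1}^3K_0(a_it)\cosh(yt)\,dt.\]
\end{lemma}
\begin{proof}
Write $J_0=\frac12(H_0^{(1)}+H_0^{(2)})$. On the positive axis the product equals $\frac14\mre S$, where $S$ is the sum of the four products of Hankel functions with at least two factors $H_0^{(1)}$. By the assumption on $y$, we have $S(t)\cos(yt)=O(|t|^{-3/2})$ in the first quadrant, so we may rotate the path to the imaginary axis. There
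\[H_0^{(1)}(it)=\frac2{\pi i}K_0(t)\qquad\text{and}\qquad H_0^{(2)}(it)=2I_0(t)-\frac2{\pi i}K_0(t).\]
It follows that $\mre(iS(it))=16\pi^{-3}K_0(a_1t)K_0(a_2t)K_0(a_3t)$.
\end{proof}

\begin{lemma}\label{lem:five}
Suppose that $A,B\ge1$. Then $\nu_1*\nu_B*\nu_B*\nu_A*\nu_A$ is in $\U(0)$. If $s\le3/4$, then so is $\nu_1*\nu_B*\nu_B*\sigma$.
\end{lemma}
\begin{proof}
By \eqref{eq:agm}, the density of $\nu_B*\nu_B$ is a constant multiple of
\[\ell_B(u):=\int_0^{\pi/2}\frac{d\theta}{\sqrt{\cos^2\theta+(u/2B)^2\sin^2\theta}},\qquad|u|<2B,\]
which jumps from $\pi/2$ to $0$ at $|u|=2B$. Differentiating and integrating by parts, we find that
\[-u\ell_B'(u)=\int_0^{\pi/2}\frac{\cos\theta\,d\theta}{\sqrt{1+(u/2B)^2\tan^2\theta}}.\]
Since $(1+t^2)^{-1/2}\ge1-t/3$ for $t\ge0$, it follows that
\begin{equation}\label{eq:ell}
\max\Big(\frac\pi4,\,1-\frac{|u|}6\Big)\le-u\ell_B'(u)\le1,\qquad0<|u|<2B.
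\end{equation}

Let $\xi$ have law $\nu_1$, and set $G(y):=\E\ell_B(y+\xi)$. This function is even, continuous, and smooth off a finite set, and it is nonincreasing on $[1,\infty)$. We claim that
\begin{equation}\label{eq:G}
0\le G'(y)\le\frac y6\quad\text{on }(0,1),\qquad-G'(y)\ge\frac\pi{4\sqrt{y^2-1}}\quad\text{a.e. on }(1,3).
\end{equation}
On $(0,1)$ the potential $\E\log|y+\xi|$ is constant, while \eqref{eq:ell} shows that $\ell_B(u)+\log|u|$ has Lipschitz constant at most $1/6$ on $(-2,2)$. Hence $G'\le1/6$ there. By Fourier inversion and Lemma~\ref{lem:wick}, $G'$ is nonnegative and convex on $[0,1)$ with $G'(0)=0$. This gives the first claim.

For $1<y<3$, the values $y+\xi<2B$ contribute at least $\frac\pi4\E[(y+\xi)^{-1};\,y+\xi<2B]$ to $-G'(y)$. If $y+\xi>2B$ has positive probability, then the jump of $\ell_B$ contributes at least $1/2$, because the density of $\xi$ is at least $1/\pi$. This exceeds $\frac\pi4\E[(y+\xi)^{-1};\,y+\xi>2B]$. The second claim follows, since $\E(y+\xi)^{-1}=(y^2-1)^{-1/2}$.

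Now let $\ell$ be either $\ell_A$ or $|u|^{-s}$. The function $G*\ell=\nu_1*(\ell_B*\ell)$ decreases to $0$ on $[1,\infty)$, because $\ell_B*\ell$ does so on $(0,\infty)$. It remains to prove that
\[N(x):=-(G*\ell)'(x)=\int_0^\infty\big(-G'(y)\big)\big(\ell(x-y)-\ell(x+y)\big)\,dy\]
is positive for $0<x<1$. The second factor in the integrand is nonnegative.

Suppose first that $\ell=\ell_A$. By \eqref{eq:ell}, this factor is at most $\log\frac{x+y}{|x-y|}$ for $0<y<1$, and it is at least $\ell(y-x)-\ell(y)\ge\pi x/(4y)$ for $1<y<2$. Since
\[\int_0^1y\log\frac{x+y}{|x-y|}\,dy=x+\frac{1-x^2}2\log\frac{1+x}{1-x}\le2x,\]
we get from \eqref{eq:G} that
\[N(x)\ge\frac{\pi^2x}{16}\int_1^2\frac{dy}{y\sqrt{y^2-1}}-\frac x3=\Big(\frac{\pi^3}{48}-\frac13\Big)x>0.\]

Suppose next that $\ell(u)=|u|^{-s}$ with $s\le3/4$. For $y>1$, the factor is at least $2sxy^{-1-s}\ge2sx/y^2$. The integral $\int_0^1y(\ell(x-y)-\ell(x+y))\,dy$ vanishes at $x=0$ and has derivative
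\[\frac{(1-x)^{1-s}+(1+x)^{1-s}}{1-s}-(1-x)^{-s}-(1+x)^{-s}\le\frac2{1-s}-2\le8s.\]
Hence
\[N(x)\ge\frac{\pi sx}2\int_1^3\frac{dy}{y^2\sqrt{y^2-1}}-\frac{4sx}3=\frac{\pi\sqrt2-4}3\,sx>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:BOS} and \eqref{eq:difference}, we have $D_j=0$ at every drop $j$. If there were an odd drop, then the smallest one would contradict Corollary~\ref{cor:odd}. Hence $c_i=c_{i+1}$ for every odd $i<d$.

Let $j\ge4$ be an even drop, and scale so that $c_{j-1}=1$. The coefficients $c_1,\ldots,c_{j-2}$ form $j/2-1$ equal pairs, and they are all at least $1$. If $j\ge6$, then the first part of Lemma~\ref{lem:five} and \eqref{eq:add} show that $\sigma*\nu_{c_1}*\cdots*\nu_{c_{j-1}}$ is in $\U(0)$. If $j=4$ and $p\ge5/4$, then the second part gives the same conclusion. In either case $D_j>0$ by \eqref{eq:criterion}, a contradiction.
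\end{proof}

\section{Dynamics for \texorpdfstring{$1\le p<2$}{1 <= p < 2}}\label{sec:dynamics}
The numerical experiments in \cite[Sec.~4]{BOS} show that the ratio of the largest coefficient to the smallest need not be monotone under iteration. The ratio of the two largest coefficients is monotone, however, and this is all we need.

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
Vanishing coefficients remain zero, so we may assume that $\varphi$ has the form \eqref{eq:linear} with $d\ge2$ and $c_1>c_2$. By Lemma~\ref{lem:BOS}, one iteration replaces $c_j$ by $\lambda_jc_j$, up to a common factor. The numbers $\frac{p^2}2\lambda_jc_j$ are the partial derivatives of the symmetric convex function $c\mapsto\|\varphi\|_{H^p}^p$, so they are again in nonincreasing order.

By Corollary~\ref{cor:odd} and \eqref{eq:difference}, we have $\lambda_1>\lambda_2$ whenever $c_1>c_2>0$. The ratio $c_2/c_1$ therefore decreases along the orbit to a limit $q<1$. Suppose that $q>0$. Then $\lambda_2/\lambda_1$ tends to $1$ along the orbit. At any limit point of the orbit we would have $c_1>c_2>0$ and, by continuity, $\lambda_1=\lambda_2$. This is impossible, so $q=0$ and the iterates tend to $z_1$.
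\end{proof}

\section{Hilbert points with unequal coefficients}\label{sec:examples}
Our examples come from the behavior of $\lambda_j$ near $z_1+z_2$. At $c=(1,1,0,\ldots,0)$, pairing the formula in Lemma~\ref{lem:BOS} with $\varphi$ gives $\lambda_2=\frac1p\E|z_1+z_2|^p$, while $\lambda_3=\E|z_1+z_2|^{p-2}$. Since $\E|z_1+z_2|^q=\Gamma(1+q)/\Gamma(1+q/2)^2$ for $q>-1$, we have
\[\frac{\lambda_2}{\lambda_3}=\frac{4(p-1)}{p^2}<1.\]
This includes $p=1$, when $\lambda_3=\infty$. Now $\lambda_2$ is continuous and $\lambda_3$ is lower semicontinuous, so \eqref{eq:difference} shows that
\begin{equation}\label{eq:negative}
D_2<0\qquad\text{if $c_1=c_2=1$ and $c_3>0$ is sufficiently small.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples} (a)]
Consider $c=(1,1,b,\ldots,b)$ for $0<b\le1$. By dominated convergence, $D_2$ is continuous in $b$. It is negative for small $b$ by \eqref{eq:negative}. At $b=1$ we have $D_2=D_1$, which is positive by Corollary~\ref{cor:odd}. Hence $D_2$ vanishes for some $0<b<1$. Since $2$ is the only drop, this is a Hilbert point.
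\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples} (b)]
We begin with $p=1$ and consider
\[c=(1,1,b,b,\tau b,\ldots,\tau b),\qquad\varepsilon\le b\le1,\quad0\le\tau\le1.\]
We claim that if $\varepsilon>0$ is small enough, then
\begin{equation}\label{eq:signs}
\begin{aligned}
D_2&<0\quad\text{for }b=\varepsilon,&\qquad D_2&>0\quad\text{for }b=1,\\
D_4&<0\quad\text{for }\tau=0,&D_4&>0\quad\text{for }\tau=1.
\end{aligned}
\end{equation}
The first inequality is \eqref{eq:negative}. We have $D_2=D_1$ when $b=1$ and $D_4=D_3$ when $\tau=1$, so the two inequalities on the right follow from Corollary~\ref{cor:odd}.

It remains to treat $\tau=0$. By \eqref{eq:moment} and Lemma~\ref{lem:wick},
\[\E|z_1+z_2+\zeta|^{-1}=\frac4{\pi^3}\int_0^\infty K_0(t)^2K_0(|\zeta|t)\,dt,\qquad0<|\zeta|<2.\]
We insert $\zeta=b(z_3+rz_4)$ with $0\le r\le1$. Graf's addition formula gives
\[\E|z_1+z_2+bz_3+brz_4|^{-1}=\frac4{\pi^3}\int_0^\infty K_0(t)^2K_0(bt)I_0(brt)\,dt,\]
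which is strictly increasing in $r$. Its mean with respect to $2r\,dr$ is $\lambda_4$, and its value at $r=1$ is $\lambda_5$. Hence $b^2D_4=\lambda_4-\lambda_5<0$, and \eqref{eq:signs} is proved.

By dominated convergence, $D_2$ and $D_4$ are jointly continuous in $(p,b,\tau)$. By compactness, \eqref{eq:signs} therefore persists for $1\le p<p_d$ with some $p_d>1$. On the edge $b=1$, we find $0<\tau<1$ with $D_4=0$. This is a Hilbert point whose only drop is $4$. The Poincar\'e--Miranda theorem provides a common zero of $D_2$ and $D_4$ in the rectangle, and by \eqref{eq:signs} it is an interior point. This is a Hilbert point whose drops are $2$ and $4$.
\end{proof}

Two questions are left open. We have not determined whether the Hilbert point \eqref{eq:linear} with a given set of drops is unique up to scaling. Nor have we found the exact range of $p$ for which a drop at $4$ occurs. Its supremum lies in $(1,5/4]$, and we do not expect $5/4$ to be optimal.

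\end{document}
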